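\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Fsq}{\mathcal{F}_{\le^2}}
\newcommand{\Fgt}{\mathcal{F}_{>}}
\newcommand{\Ale}{\mathcal{A}_{\le}}
\newcommand{\Ble}{\mathcal{B}_{\le}}
\newcommand{\Cle}{\mathcal{C}_{\le}}
\newcommand{\Cge}{\mathcal{C}_{\ge}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of the Approximability Theorem\\ for the Eight-vertex Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Liu, Lu and Yu proved that the partition function of the eight-vertex model
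is NP-hard to approximate in the ordered phases, that it has an FPRAS in an
explicit part of the disordered phase, and that it has one in a further region on
planar graphs. We give a short, self-contained proof of all three statements. For
the algorithms we allow any edge to be defective, at the price of a small factor.
An expansion with nonnegative terms shows that this barely changes the partition
function, and a single-vertex Markov chain samples the relaxed model. Neither
closure properties nor a self-reduction are needed. For hardness, one two-vertex
gadget handles all the ordered phases at once.
\end{abstract}

\section{Introduction}\label{sec:intro}

Call an orientation of a 4-regular graph $G$ \emph{even} if every out-degree is
$0$, $2$ or $4$. The eight-vertex model is a weighted count of these orientations.
The half-edges at each vertex carry the labels $1,2,3,4$, and the vertex reads an
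orientation as a string $y_1y_2y_3y_4$, with $y_j=1$ when half-edge $j$ points
outward. The eight even strings fall into four \emph{types}, each with a
nonnegative weight.
\begin{center}
\begin{tabular}{lcccc}
\toprule
Type & $\mathsf a$ & $\mathsf b$ & $\mathsf c$ & $\mathsf d$\\
Strings & $0011,\ 1100$ & $0110,\ 1001$ & $0101,\ 1010$ & $0000,\ 1111$\\
Weight & $a$ & $b$ & $c$ & $d$\\
\bottomrule
\end{tabular}
\end{center}
The \emph{partition function} $Z(G;a,b,c,d)$ is the sum, over even orientations, of
the product of the vertex weights. On a plane graph the labels run cyclically
around each vertex, as left, down, right and up do on the square lattice. The case
$d=0$ is the six-vertex model.

On the square lattice the model is ordered if one weight exceeds the sum of the
other three, and disordered if each weight is below that sum~\cite{Bax82}. Cai, Liu,
Lu and Yu~\cite{CLLY18} tied the complexity of approximation to this transition.
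Their theorem involves the following sets of parameters.
\begin{itemize}[itemsep=0pt]
\item $\Fsq$: each of $a^2,b^2,c^2,d^2$ is at most the sum of the other three.
\item $\Fgt$: one of $a,b,c,d$ exceeds the sum of the other three, and at least two
are positive.
\item $\Ale$: $a+d\le b+c$;\quad $\Ble$: $b+d\le a+c$;\quad $\Cle$: $c+d\le a+b$;\quad
$\Cge$: $c+d\ge a+b$.
\end{itemize}

\begin{theorem}[\cite{CLLY18}]\label{thm:main}
The function $G\mapsto Z(G;a,b,c,d)$ has
\begin{enumerate}[(1),itemsep=0pt]
\item an FPRAS\footnote{An FPRAS takes $G$ and $\varepsilon\in(0,1)$, runs in time
polynomial in $|G|$ and $1/\varepsilon$, and with probability at least $3/4$ returns
a number between $(1-\varepsilon)Z$ and $(1+\varepsilon)Z$.}
if $(a,b,c,d)\in\Fsq\cap\Ale\cap\Ble\cap\Cle$;
\item an FPRAS on plane graphs if $(a,b,c,d)\in\Fsq\cap\Ale\cap\Ble\cap\Cge$;
\item no FPRAS if $(a,b,c,d)\in\Fgt$, unless $\mathrm{RP}=\mathrm{NP}$.
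\end{enumerate}
\end{theorem}

\begin{remark}
As in~\cite{CLLY18}, the parameters are fixed real algebraic numbers. Graphs may have
loops and parallel edges. Part~(3) also holds for simple graphs
(Remark~\ref{rem:simple}).
\end{remark}

The original algorithm runs a Markov chain on orientations with zero or two
defective edges. Its analysis rests on \emph{closure properties} of the parameter
regions, which are proved by decomposing orientations into signed circuit
partitions, with one induction for general graphs and another for plane graphs.
These properties bound the weight of the defective states, and they justify a
self-reduction in each of the two settings.

There is now a second route to (1) and (2). Cai and Liu~\cite{CL19} reduced the
model on $\Fsq$ to counting perfect matchings, for which OpenAI~\cite{Ope26} has
recently given an FPRAS, with a proof simplified by Liu and Meng~\cite{LM26}. This
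covers all of $\Fsq$, but through a much harder theorem. For $d=0$, the algorithm of
Chen and Liu for common bases of two matroids extends to the whole disordered
phase~\cite[Corollary C.16]{ChL26}. We use none of these results and do not reach
their larger regions. Our aim is an elementary proof of Theorem~\ref{thm:main}.

For the algorithms we allow \emph{any} number of defective edges and charge a factor
$\lambda$ for each. The resulting sum $Z_\lambda$ is explicit at $\lambda=1$ and is
the partition function at $\lambda=0$. In Section~\ref{sec:positivity} we prove
\[
Z_0\le Z_\lambda\le(1+\lambda)^{|E|}Z_0
\]
by expanding $Z_\lambda$ over edge sets. The conditions $\Ale,\Ble,\Cle$ say exactly
that the local factors of the expansion are nonnegative. On a plane graph the
factor belonging to $\Cle$ occurs an even number of times, so its sign does not
matter. This computation takes the place of both inductions. The expansion itself
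is known. At $\lambda=0$ it is the holographic transformation used for a hardness
result in~\cite[Lemma 3.1]{CL19}, and for Eulerian orientations it goes back to
Nagle~\cite{Nag66}; see also~\cite{BC19}. Holographic transformations were combined
with two-colorings of faces in~\cite{CL20}.

By this inequality it is enough to lower $\lambda$ from $1$ to about
$\varepsilon/|E|$, which we do in Section~\ref{sec:fpras}. The graph never changes, so
both self-reductions disappear. Relaxing a constraint and then annealing is a
standard plan~\cite{JS89,JSV04}, and a penalized relaxation is also central
to~\cite{ChL26}. We prove rapid mixing with the paths of Jerrum and
Sinclair~\cite{JS89}, weighted as in McQuillan's \emph{windability}~\cite{McQ13} and
in~\cite{CLLY18}. The relaxation shortens their analysis. Any two states are joined
directly, and the congestion bound is a change of variables, with no comparison
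between the sets of states having zero, two and four defects.

The reduction from MAX CUT in Section~\ref{sec:hardness} keeps the scheme
of~\cite{CLLY18}: amplify the largest weight, then use amplified vertices to lock in
a spin. The amplifier there has seven vertices, and a large $d$ needs its own wiring.
In the 2018 version the case $d=0$ is partly quoted from~\cite{CLL19} and partly
postponed. Our amplifier joins two vertices by two edges and needs no case
distinction. The same join is used in~\cite{CL19} for the opposite purpose of
equalizing the weights. Its effect on the parameters is the entanglement
purification map of Deutsch et al.~\cite{DEJ96}, whose convergence was proved by
Macchiavello~\cite{Mac98}. We reorder the parameters at each step, as is also done in
that literature~\cite{DVDV03}, and convergence then takes a few lines.

\section{Preliminaries}\label{sec:prelim}

Let $G=(V,E)$ have $n\ge1$ vertices and $m=2n$ edges. We assume that $a,b,c,d$ are not
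all zero. The \emph{constraint function} $f$ on $\{0,1\}^4$ gives each even string its
weight and each odd string the value $0$. Two facts can be read from the table of
types.
\begin{enumerate}[label=(T\arabic*),itemsep=0pt]
\item\label{T1} Take an even string and split its four positions into two pairs.
Flipping either pair gives the same type. The three splittings give the three types
other than that of the original string.
\item\label{T2} By relabeling the half-edges at a vertex we can permute $a,b,c$
arbitrarily, while $d$ stays in place.
\end{enumerate}

A \emph{state} $x$ assigns a bit to each half-edge so that the string $x_v$ at every
vertex $v$ is even. An edge is \emph{defective} if its two halves have the same bit,
and $\delta(x)$ is the number of defective edges. For $0\le\lambda\le1$ put
\[
w(x)=\prod_{v\in V}f(x_v),\qquad Z_\lambda=\sum_x w(x)\lambda^{\delta(x)}.
\]
The states without defects are the even orientations, so
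\[
Z_0=Z(G;a,b,c,d),\qquad Z_1=\bigl(2(a+b+c+d)\bigr)^n.
\]

We use four standard facts. Three are Hoeffding's inequality, the NP-hardness of
unweighted MAX CUT~\cite{GJS76}, and the fact that
$\mathrm{NP}\subseteq\mathrm{BPP}$ implies $\mathrm{RP}=\mathrm{NP}$~\cite{Ko82}. The
fourth is the spectral gap bound on mixing~\cite[Chapters 12 and 13]{LP17}. Let $P$ be
a finite Markov chain that is reversible for a positive distribution $\pi$ and has
$P(x,x)\ge1/2$ for all $x$. Suppose that every real function $\varphi$ satisfies
\begin{equation}\label{eq:poincare}
\Var_\pi(\varphi)\le\tau\,\mathcal E(\varphi),\quad\text{where}\quad
\mathcal E(\varphi)=\frac12\sum_{x,x'}\pi(x)P(x,x')\bigl(\varphi(x)-\varphi(x')\bigr)^2.
\end{equation}
Then after $t$ steps from any start, the total variation distance to $\pi$ is at most
$e^{-t/\tau}/\min_x\pi(x)$.

\section{Positivity}\label{sec:positivity}

\begin{theorem}\label{thm:positivity}
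Let $(a,b,c,d)\in\Ale\cap\Ble$. If $(a,b,c,d)\in\Cle$, or if $G$ is a plane graph, then
$Z_0\le Z_\lambda\le(1+\lambda)^mZ_0$ for all $0\le\lambda\le1$.
\end{theorem}

\begin{proof}
The first inequality is clear. For a half-edge $h$ put $s_h=\mathrm i\,(-1)^{x_h}$,
where $\mathrm i^2=-1$. For an edge with halves $h,h'$, the product $s_hs_{h'}$ is $-1$
if the edge is defective and $1$ otherwise. Hence
\[
\lambda^{\delta(x)}=\prod_{\{h,h'\}\in E}\frac{(1+\lambda)+(1-\lambda)s_hs_{h'}}{2}.
\]
Expand this product, letting $S$ be the set of edges at which the second term is
chosen, and $S_v\subseteq\{1,2,3,4\}$ the labels of the half-edges of $S$ at $v$. For
fixed $S$ the sum over $x$ factors over the vertices, and we obtain
\begin{equation}\label{eq:expansion}
Z_\lambda=2^{-m}\sum_{S\subseteq E}(1+\lambda)^{m-|S|}(1-\lambda)^{|S|}\prod_{v\in V}g(S_v),
\qquad
g(T)=\mathrm i^{|T|}\sum_{y\in\{0,1\}^4}f(y)\prod_{j\in T}(-1)^{y_j}.
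\end{equation}
Complementing $y$ shows that $g(T)=0$ for odd $|T|$. The other values are
\begin{align*}
g(\emptyset)=g(\{1,2,3,4\})&=2(a+b+c+d), &
g(\{1,2\})=g(\{3,4\})&=2(b+c-a-d),\\
g(\{1,4\})=g(\{2,3\})&=2(a+c-b-d), &
g(\{1,3\})=g(\{2,4\})&=2(a+b-c-d).
\end{align*}
The first three are nonnegative on $\Ale\cap\Ble$, and the last is nonnegative on
$\Cle$. If $G$ is plane, then by Lemma~\ref{lem:parity} the last occurs an even number
of times in any nonzero product $\prod_vg(S_v)$. So under either hypothesis all these
products are nonnegative. Each term of~\eqref{eq:expansion} is therefore at most
$(1+\lambda)^m$ times its value at $\lambda=0$.
\end{proof}

\begin{lemma}\label{lem:parity}
Let $G$ be a plane graph, and let $S\subseteq E$ have even degree at every vertex. Then
the number of vertices $v$ at which $S_v$ is $\{1,3\}$ or $\{2,4\}$ is even.
\end{lemma}

\begin{proof}
Write $S$ as an edge-disjoint union of cycles. Color a point of the plane off these
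cycles black if it lies inside an odd number of them, and white otherwise. The color
changes exactly across the edges of $S$. The interior of each edge outside $S$ has one
color, so the number of black half-edges outside $S$ is even.

Now count these half-edges by vertex. If $S_v$ is $\{1,3\}$ or $\{2,4\}$, the other two
half-edges at $v$ are separated by one half-edge of $S$, so exactly one of them is
black. At any other vertex, the zero, two or four half-edges outside $S$ are
consecutive, so an even number of them are black.
\end{proof}

\section{FPRAS}\label{sec:fpras}

The next theorem gives parts (1) and (2) of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:fpras}
Let $(a,b,c,d)\in\Fsq\cap\Ale\cap\Ble$. Then $Z(G;a,b,c,d)$ has an FPRAS on plane
graphs. If also $(a,b,c,d)\in\Cle$, it has an FPRAS on all 4-regular graphs.
\end{theorem}

\begin{notation}
For $0<\lambda\le1$, let $\pi_\lambda(x)=w(x)\lambda^{\delta(x)}/Z_\lambda$. Its support
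$\Omega$ consists of the states with a string of positive weight at every vertex. Let
$\kappa$ be the least positive value of the distribution $f/\sum_yf(y)$.
\end{notation}

\begin{proof}[Proof of Theorem~\ref{thm:fpras}]
Put $\theta=1-1/m$ and $\lambda_j=\theta^j$, and let $L$ be the first index with
$\lambda_L\le\varepsilon/(4m)$. Then $L=O(m\log(m/\varepsilon))$ and
$\lambda_L\ge\varepsilon/(8m)$. By Theorem~\ref{thm:positivity},
$Z_0\le Z_{\lambda_L}\le e^{\varepsilon/4}Z_0$. Moreover,
\[
Z_{\lambda_L}=Z_1\prod_{j=0}^{L-1}\frac{Z_{\lambda_{j+1}}}{Z_{\lambda_j}}
=Z_1\prod_{j=0}^{L-1}\E_{x\sim\pi_{\lambda_j}}\bigl[\theta^{\delta(x)}\bigr],
\]
and $1/4\le\theta^m\le\theta^{\delta(x)}\le1$. By Hoeffding's inequality, the average of
$K=O(L^2\varepsilon^{-2}\log L)$ independent samples estimates each expectation within a
factor $e^{\pm\varepsilon/(4L)}$, except with probability $1/(8L)$.

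By Lemma~\ref{lem:mixing}, we can draw each sample within total variation distance
$1/(8KL)$ in time polynomial in $n$ and $1/\varepsilon$. This adds at most $1/8$ to the
total failure probability. So with probability at least $3/4$, the product of $Z_1$ and
the $L$ averages is within a factor $e^{\pm\varepsilon/2}$ of $Z_0$.
\end{proof}

The sampler is the following Metropolis chain $P$ on $\Omega$. From $x$, stay put with
probability $1/2$. Otherwise choose a uniform vertex $v$, obtain $x'$ by redrawing $x_v$
with probabilities proportional to $f$, and move to $x'$ with probability
$\min\{1,\lambda^{\delta(x')-\delta(x)}\}$. This chain is reversible for $\pi_\lambda$. To
start it, put any string of positive weight at each vertex.

\begin{lemma}\label{lem:mixing}
Let $(a,b,c,d)\in\Fsq$ and $0<\lambda\le1$. Then $P$ satisfies~\eqref{eq:poincare} with
$\tau=8n^3/(\kappa\lambda^8)$. Hence it is within distance $\xi$ of $\pi_\lambda$ after a
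number of steps polynomial in $n$, $1/\lambda$ and $\log(1/\xi)$.
\end{lemma}

\begin{proof}
Write $z\sim z'$ if $z,z'\in\Omega$ differ at exactly one vertex, and put
$\Delta(z)=\sum_{z'\sim z}(\varphi(z)-\varphi(z'))^2$. A vertex meets at most four edges,
so $P(z,z')\ge\kappa\lambda^4/(2n)$ whenever $z\sim z'$. Thus
$\E_{\pi_\lambda}\Delta\le4n\,\mathcal E(\varphi)/(\kappa\lambda^4)$. Applying
Cauchy--Schwarz along the random path of Lemma~\ref{lem:path} gives
\[
\Var_{\pi_\lambda}(\varphi)=\frac12\,\E\bigl(\varphi(X_0)-\varphi(X_{2n})\bigr)^2
\le n\sum_{k=0}^{2n-1}\E\,\Delta(X_k)
\le\frac{2n^2}{\lambda^4}\,\E_{\pi_\lambda}\Delta
\le\frac{8n^3}{\kappa\lambda^8}\,\mathcal E(\varphi).
\]
The second claim follows because $\pi_\lambda\ge\kappa^n\lambda^m$ on $\Omega$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $(a,b,c,d)\in\Fsq$ and $0<\lambda\le1$. There are random states $X_0,\dots,X_{2n}$
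such that $X_0$ and $X_{2n}$ are independent with law $\pi_\lambda$, consecutive states
differ at no more than one vertex, and
\[
\Pr[X_k=z]\le\lambda^{-4}\pi_\lambda(z)\qquad\text{for every $k$ and every state $z$.}
\]
In particular, each $X_k$ lies in $\Omega$.
\end{lemma}

\begin{proof}
A \emph{pair} consists of two half-edges at the same vertex, and a \emph{pairing} is any
set $M$ of disjoint pairs. Thus $|M|\le2n$. Let $x^M$ be the state $x$ with the bits in
all pairs of $M$ flipped. We will choose $x$ and $M$ at random and walk from $x$ to $x^M$
one pair at a time.

\medskip\noindent\textbf{Weights.}
Cut a circle into four arcs of lengths $a^2,b^2,c^2,d^2$, one for each type. For types
$s,t$, let $Q(s,t)$ be the length of the set of points of arc $s$ whose antipodes lie in
arc $t$. Then $Q$ is symmetric and nonnegative, with row sums $a^2,b^2,c^2,d^2$. Its
diagonal is zero, because on $\Fsq$ no arc is longer than half the circle. We evaluate
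$Q$ on even strings through their types.

For a state $x$ and a pairing $M$, define $B(x,M)=\prod_vB_v$, where
\[
B_v=\begin{cases}
f(x_v)\,f(x^M_v)&\text{if $M$ has at most one pair at $v$,}\\
Q\bigl(x_v,x^{\{\varrho\}}_v\bigr)&\text{if $M$ has two pairs at $v$, and $\varrho$ is one of them.}
\end{cases}
\]
By~\ref{T1} the choice of $\varrho$ is immaterial. For all states $x,y$ we have
\begin{equation}\label{eq:sum}
\sum_{M:\,x^M=y}B(x,M)=w(x)w(y).
\end{equation}
Indeed, the sum factors over the vertices. Where $x_v$ and $y_v$ differ in zero or two
places, $M$ is forced. Where they differ in all four there are three choices, and
by~\ref{T1} their weights add up to the row sum $f(x_v)^2=f(x_v)f(y_v)$. We also have
\begin{equation}\label{eq:swap}
B(x^{M'},M)=B(x,M)\qquad\text{for all }M'\subseteq M,
\end{equation}
since flipping one pair $\varrho\in M$ only exchanges the two factors $f$, or the two
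arguments of $Q$, at the vertex of $\varrho$.

\medskip\noindent\textbf{Order.}
Regard the pairs of $M$ as nodes. Each edge of $G$ with both halves covered by $M$ joins
the nodes containing those halves. Every node has degree at most two, so the components
are paths and cycles. List the nodes by a rule depending only on $M$: take one component
after another, following each path from an end and going once around each cycle. Let
$M_k$ consist of the first $k$ nodes, with $M_k=M$ for $k\ge|M|$. Then at most two edges
of $G$ join $M_k$ to $M\setminus M_k$.

On any other edge of $G$, the set $M_k$ covers either none or all of the halves that $M$
covers. Flipping $M_k$ in both $x$ and $x^M$ therefore keeps or exchanges their
restrictions to that edge. Each of the exceptional edges adds at most two defects, so
\begin{equation}\label{eq:defects}
\delta(z)+\delta(z^M)\le\delta(x)+\delta(x^M)+4\qquad\text{for }z=x^{M_k}.
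\end{equation}

\medskip\noindent\textbf{The path.}
Put
\[
\nu(x,M)=B(x,M)\,\lambda^{\delta(x)+\delta(x^M)}\big/Z_\lambda^2 .
\]
By~\eqref{eq:sum}, $\nu$ is a probability distribution under which $x$ and $x^M$ are
independent with law $\pi_\lambda$. Draw $(x,M)$ from $\nu$ and set $X_k=x^{M_k}$.
By~\eqref{eq:swap} and~\eqref{eq:defects}, $\nu(x,M)\le\lambda^{-4}\nu(x^{M_k},M)$ for all
$x$ and $M$. Hence
\[
\Pr[X_k=z]=\sum_M\nu(z^{M_k},M)\le\lambda^{-4}\sum_M\nu(z,M)=\lambda^{-4}\pi_\lambda(z).\qedhere
\]
\end{proof}

\section{Hardness}\label{sec:hardness}

\begin{theorem}\label{thm:hardness}
An FPRAS for $Z(G;a,b,c,d)$ at any point of $\Fgt$ implies $\mathrm{RP}=\mathrm{NP}$.
\end{theorem}

A \emph{gadget} is a 4-regular graph with four dangling half-edges, labeled $1,2,3,4$.
Summing the product of the vertex weights over the orientations of its internal edges
gives a function of the four dangling bits. When this is the constraint function of an
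eight-vertex model, the gadget acts as a single vertex with the \emph{parameters} of that
model. For $(a,b,c,d)\in\Fgt$, Lemma~\ref{lem:amplifier} supplies two gadgets. After
division by its first parameter,
\begin{itemize}[itemsep=0pt]
\item the \emph{link} has parameters $(1,\beta,\ast,\ast)$, where $\beta\in(0,1)$ is a
constant and the last two are at most $1$;
\item the \emph{$N$-lock} has parameters $(1,\ast,\ast,\ast)$, where the last three are at
most $2^{-N}$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $H$ be an instance of MAX CUT with vertex set $U$ and no isolated vertices. For
$\sigma\in\{0,1\}^U$ let $\mu(\sigma)$ count the uncut edges. We must find
$\mu=\min_\sigma\mu(\sigma)$. Choose an integer $t=O(|U|)$ with $\beta^{-t}>2^{|U|+3}$, and
replace each edge of $H$ by $t$ parallel copies. Call the result $H'$, and let $\ell$ be
its number of edges. Choose an integer $N=O(\ell)$ with $2^{6\ell-N}\le\beta^\ell$.

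For each $u\in U$, take one $N$-lock for each edge of $H'$ at $u$. Arrange these locks in
a ring, joining half-edge $3$ of each to half-edge $1$ of the next. For each edge $uv$ of
$H'$, take one link. Join its half-edges $1,3$ to half-edges $2,4$ of the corresponding
lock at $u$, and its half-edges $2,4$ to half-edges $4,2$ of the corresponding lock at
$v$, in these orders. We obtain a 4-regular graph $G$ of polynomial size, made of $3\ell$
gadgets with $6\ell$ edges between them. Let $Z^*$ be $Z(G;a,b,c,d)$ divided by the product
of the first parameters of the gadgets. It is a sum over orientations of those $6\ell$
edges.

Consider first the orientations in which every lock has type $\mathsf a$. All locks in the
ring of $u$ then read the same string $(\sigma_u,\sigma_u,1-\sigma_u,1-\sigma_u)$, and these
orientations correspond bijectively to $\sigma\in\{0,1\}^U$. A link for $uv$ reads
$(1-\sigma_u,\sigma_v,\sigma_u,1-\sigma_v)$. This has type $\mathsf a$ if
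$\sigma_u\ne\sigma_v$ and type $\mathsf b$ otherwise, so the orientation has weight
$\beta^{t\mu(\sigma)}$.

Every other orientation has weight at most $2^{-N}$, and together they contribute at most
$2^{6\ell-N}\le\beta^\ell\le\beta^{t\mu}$. Therefore
\[
\beta^{t\mu}\le Z^*\le2^{|U|+1}\beta^{t\mu}.
\]
An estimate of $Z^*$ with relative error $1/2$ lies in
$[\beta^{t\mu}/2,\ 2^{|U|+2}\beta^{t\mu}]$. By the choice of $t$, these intervals are
disjoint for different integers $\mu$, so the estimate determines $\mu$. An FPRAS thus gives
$\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{RP}=\mathrm{NP}$.
\end{proof}

\begin{lemma}\label{lem:amplifier}
Let $(a,b,c,d)\in\Fgt$. There is a link with two vertices, and for each $N\ge1$ there is an
$N$-lock with $O(N^2)$ vertices. The lock and its parameters can be computed in time
polynomial in $N$.
\end{lemma}

\begin{proof}
Join half-edges $3,4$ of one vertex to half-edges $1,2$ of another. The resulting function is
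\[
\sum_{z_1,z_2\in\{0,1\}}f(y_1,y_2,z_1,z_2)\,f(1-z_1,1-z_2,y_3,y_4).
\]
It vanishes on odd strings and is invariant under complementation, and its parameters are
\[
(a^2+d^2,\ b^2+c^2,\ 2bc,\ 2ad).
\]
The same holds for two copies of a gadget. Split the parameters of a gadget in any way
into two pairs $\{p,q\}$ and $\{r,s\}$. Using~\ref{T2} before and after the join, we obtain a
gadget whose first parameter is $p^2+q^2$, whose second is $r^2+s^2$, and whose last two are
$2pq$ and $2rs$ in some order.

Let $\Gamma_0$ be a single vertex. Obtain $\Gamma_{k+1}$ from $\Gamma_k$ in this way, pairing
the largest parameter $p$ with the smallest parameter $q$. Scale the parameters of
$\Gamma_k$ so that $p=1$, and put $q_k=q$ and $\eta_k=q+r+s$. Then $q_k\le\eta_k/3$, and
membership in $\Fgt$ says that $0<\eta_0<1$.

Suppose $0<\eta_k<1$. The first parameter of $\Gamma_{k+1}$, minus the sum of the other three,
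is
\[
(1-q_k)^2-(\eta_k-q_k)^2=(1-\eta_k)(1+\eta_k-2q_k)>0.
\]
The second parameter $r^2+s^2$ is positive, since $r+s\ge2\eta_k/3$. So the first parameter is
the largest and $0<\eta_{k+1}<1$. In particular, $\Gamma_1$ is a link. Dividing the last
display by $1+q_k^2$ gives
\[
1-\eta_{k+1}\ge(1-\eta_k)\,\frac{1+\eta_k/3}{1+\eta_k^2/9}.
\]
The fraction is continuous in $\eta_k$ and exceeds $1$ on $(0,1)$. Hence $\eta_k$ decreases,
and its limit is $0$.

For the rate of convergence, note that $\eta_{k+1}\le2q_k+\eta_k^2$ and
$q_{k+1}\le2rs\le\eta_k^2/2$. Thus
\[
\eta_{k+2}\le2q_{k+1}+\eta_{k+1}^2\le2\eta_k^2.
\]
Fix a constant $k_0$ with $\eta_{k_0}\le1/4$. By induction, $2\eta_{k_0+2j}\le2^{-2^j}$. For
$j=\lceil\log_2N\rceil+1$, the gadget $\Gamma_{k_0+2j}$ is therefore an $N$-lock, and it has
$2^{k_0}4^j=O(N^2)$ vertices. Its unscaled parameters, and all the comparisons along the way,
are computed exactly in the fixed number field $\mathbb Q(a,b,c,d)$, with numbers of
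$O(N^2)$ bits.
\end{proof}

\begin{remark}\label{rem:simple}
The graph $G$ can be made simple. Cut one edge of $K_5$ into two dangling half-edges. The nine
internal edges carry nine ones, so parity forces the two dangling bits to differ. By
complementation, both possibilities have the same total weight $\gamma$. On $\Fgt$ one of
$a,b,c$ is positive. Label the half-edges so that a fixed Eulerian orientation of $K_5$ has that
type at every vertex; then $\gamma>0$. Inserting this graph into every edge of $G$ gives a simple
graph and multiplies the partition function by $\gamma^{|E|}$.
\end{remark}

\end{document}
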